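\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}

\title{Finite-time blow-up for a one-dimensional quasilinear wave equation
with almost constant wave speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct smooth, compactly supported initial data and a
smooth wave speed $c$ for which the solution of
\[
  u_{tt}=c(u)^2u_{xx},\qquad (t,x)\in(0,T)\times\R,
\]
blows up in finite time. All derivatives of $c$ are bounded, and $c$ can be
taken arbitrarily close to $1$ in any $C^k$ norm. This answers in the negative
the global existence problem of Glassey, Hunter and Zheng, which Sugiyama
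recently answered in the affirmative for monotone $c$. The proof takes $u$ as
the evolution variable and combines parametric resonance, a self-reproducing
pattern of wave interactions, and a comparison principle with affine solutions.
\end{abstract}

\section{Introduction}

\subsection{Main theorem}

We study real-valued solutions of
\begin{equation}\label{eq:main}
  u_{tt}=c(u)^2u_{xx},\qquad (t,x)\in(0,T)\times\R,
\end{equation}
subject to
\begin{equation}\label{eq:initial}
  u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x),\qquad x\in\R,
\end{equation}
where the wave speed satisfies
\begin{equation}\label{ass:c}
  c\in C^\infty(\R),\qquad 0<c_*\le c\le c^*<\infty,\qquad
  \|c'\|_{L^\infty(\R)}<\infty .
\end{equation}
Glassey, Hunter and Zheng \cite{GHZ2} raised the question whether smooth data
always give a global smooth solution. Sugiyama \cite{S26a} proved that they do
if, in addition to \eqref{ass:c}, $c$ is nondecreasing. We show that without
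monotonicity the answer is no, even when \eqref{eq:main} is an arbitrarily small
perturbation of the linear wave equation.

\begin{theorem}\label{thm:main}
Let $k\in\mathbb N$ and $0<\varepsilon<1/2$. There exist a function
$c\in C^\infty(\R)$, all of whose derivatives are bounded, with
\[
  \|c-1\|_{C^k(\R)}\le\varepsilon,
\]
and data $u_0,u_1\in C_0^\infty(\R)$, such that
\eqref{eq:main}--\eqref{eq:initial} has no solution in
$C^2([0,\infty)\times\R)$. Consequently, for every $s>1/2$, the solution in
$H^{s+1}(\R)\times H^s(\R)$ has a finite maximal existence time $T^*$, and
\begin{equation}\label{eq:blowup}
  \limsup_{t\uparrow T^*}
  \bigl(\|u_t(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\bigr)=\infty .
\end{equation}
\end{theorem}

For the same $c$, the data $(u_0(\nu x),\nu u_1(\nu x))$ also lead to blow-up.
Letting $\nu\downarrow0$, we see that $\|u_0'\|_{H^s}+\|u_1\|_{H^s}$ may be
taken as small as we please.

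\begin{remark}
The function $c$ is built together with the solution and has infinitely many
oscillations. We obtain a smooth solution on a bounded domain of determinacy
on which $u$ is unbounded. We do not exclude an earlier singularity outside this
domain. The proof does not decide whether blow-up can occur for periodic $c$, or
while $u$ stays bounded.
\end{remark}

\subsection{Known results}

Equation \eqref{eq:main} is the endpoint $\lambda=0$ of the family
\begin{equation}\label{eq:family}
  u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2,\qquad 0\le\lambda\le2,
\end{equation}
of \cite{GHZ2}; see also Chen and Shen \cite{CS}. The Riemann variables
$R=u_t+c(u)u_x$ and $S=u_t-c(u)u_x$ satisfy
\begin{equation}\label{eq:RSfamily}
\begin{aligned}
  R_t-cR_x&=\frac{c'}{4c}\{\lambda R^2+2(1-\lambda)RS-(2-\lambda)S^2\},\\
  S_t+cS_x&=\frac{c'}{4c}\{\lambda S^2+2(1-\lambda)RS-(2-\lambda)R^2\}.
\end{aligned}
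\end{equation}
For $\lambda>0$, the terms $\lambda R^2$ and $\lambda S^2$ cause blow-up of
Riccati type. This goes back to Lax \cite{Lax} for the $p$-system
($\lambda=2$). It was proved by Glassey, Hunter and Zheng \cite{GHZ} for the
variational wave equation ($\lambda=1$), and by Sugiyama for $0<\lambda<1$
\cite{S22} and $1<\lambda<2$ \cite{S26b}. When $c$ is uniformly positive and
nondecreasing, data with $R,S\le0$ give global solutions; see Zhang and Zheng
\cite{ZZ} for $\lambda=1$ and Sugiyama \cite{S13} for $0\le\lambda\le2$.

For $\lambda=0$ the Riccati terms are absent, and this is why global existence
was expected. The closest earlier result is the theorem of \cite{S26a}, which
covers all data in $H^{s+1}\times H^s$, $s>1/2$. Its proof starts from the fact
that $R/\sqrt c$ and $S/\sqrt c$ do not increase along their characteristics
when $c'\ge0$. Theorem \ref{thm:main} shows that the sign condition cannot be
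replaced by smallness of $c'$ or of the oscillation of $c$. It also supplies
the last missing case of blow-up in \eqref{eq:family}.

Several ideas used below have precedents. Amplification of small waves by an
oscillating speed is the mechanism of the linear counterexamples of Colombini,
De Giorgi and Spagnolo \cite{CDGS}; for a nonlinear application see Nishitani
and Yagdjian \cite{NY}. Repeating patterns of front interactions were used for
conservation laws by Jenssen \cite{J}, and for approximate solutions of the
$p$-system by Bressan, Chen and Zhang \cite{BCZ}. The scheme in which each stage
prepares the background for the growth of the next, much smaller, perturbation
is similar in spirit to constructions for the Euler equations \cite{CMZ,Z}.

\subsection{Strategy of the proof and the idea of the interaction cycle}

We work with solutions for which $R,S>0$. The level sets of $u$ are then
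spacelike, so $z=u$ can serve as time, and $c(z)$ becomes a control which we may
choose as the solution evolves. When $c$ is constant, the amount by which $u$
can still increase in the domain of determinacy of an arc of a level set is
\[
  \int\frac{RS}{c(R+S)}\,dx .
\]
We call this the \emph{mass} of the arc. It is invariant under scaling of
$(t,x)$, and it is used up as $u$ increases. Since $c$ is to have bounded
derivatives, we need $u\to\infty$, and so we must replenish the mass.

We first do this for piecewise constant $c$ and piecewise affine $u$. On a long
arc where $S$ is almost zero, a very short piece of the incoming $R$-wave is
stretched over the whole arc. A few oscillations of $c$ produce a short piece on
which $R$ is larger than on the long arc. Stretching that piece increases the
gradient on the long arc at almost no cost in length. This leads to a finite
cycle which reproduces its initial pattern with its mass multiplied by
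$\Lambda>1$.

A comparison principle lets us follow the cycle with smooth $u$ and $c$. The
smoothed corners spread, so only finitely many cycles can be followed, and we
then restart from an arc on which $u$ is exactly affine. The new corners are
grown by parametric resonance from an exponentially small perturbation.
Finally, we trace all these perturbations back to the initial level and show
that their sum converges in $C^\infty$.

\section{Preliminaries}

\subsection{Local well-posedness and blow-up criterion}

We use the following standard result; see \cite{HKM,T} and
\cite[Proposition 2.1]{S26a}.

\begin{proposition}\label{prop:local}
Assume \eqref{ass:c} and let $s>1/2$. For $(u_0,u_1)\in H^{s+1}\times H^s$,
the problem \eqref{eq:main}--\eqref{eq:initial} has a unique maximal solution
$u\in\bigcap_{j=0}^2C^j([0,T^*);H^{s+1-j})$. If $T^*<\infty$, then
\eqref{eq:blowup} holds.
\end{proposition}

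For data in $C_0^\infty$, it follows that $T^*$ is independent of $s$ and that
$u$ is $C^2$ on $[0,T^*)\times\R$. So only the first assertion of Theorem
\ref{thm:main} needs proof.

\subsection{Riemann variables on level sets}

For a vector $g=(p,q)$ and a speed $c>0$, put $R=R(g)=p+cq$ and $S=S(g)=p-cq$.
We call $g$ \emph{spacelike} at speed $c$ if $R,S>0$. It is then spacelike at
all lower speeds.

Suppose that $g=(u_t,u_x)$ is spacelike at speed $c(u)$. Write the level set
$u=z$ as $t=T(z,x)$, and regard $g$ as a function of $(z,x)$. We call
$g(z,\cdot)$ the \emph{state} at level $z$. The equations $p_t=c^2q_x$ and
$q_t=p_x$ become
\begin{equation}\label{eq:pq}
  pp_z=c^2(q_x+qq_z),\qquad pq_z=p_x+qp_z .
\end{equation}
With $\phi(z)=\frac12\log c(z)$ and
\[
  D_-=\partial_z-\frac cS\,\partial_x,\qquad
  D_+=\partial_z+\frac cR\,\partial_x,
\]
they are equivalent to
\begin{equation}\label{eq:sys}
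  D_-R=\phi'(R-S),\qquad D_+S=\phi'(S-R).
\end{equation}
Conversely, let $g$ be a spacelike solution of \eqref{eq:sys} on a strip. By
the second equation in \eqref{eq:pq}, there is a function $T$ with
\begin{equation}\label{eq:T}
  dT=(dz-q\,dx)/p .
\end{equation}
Solving $t=T(z,x)$ for $z$ gives a solution of \eqref{eq:main}, whose
characteristics correspond to the integral curves of $D_\pm$.

Every constant spacelike $g$ solves \eqref{eq:sys}, whatever $c(z)$ is. The
system is invariant under \emph{rescaling by $P>0$}, which replaces $g(z,x)$ by
$P^{-1}g(z,x/P)$.

From now on all speeds lie in $[1/2,2]$. Fix a smooth nondecreasing function
$\chi$ which is $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. A \emph{step}
is an interval $[z_0,z_1]$ of one of two kinds. On a \emph{free step}, $c$ is
constant. On a \emph{transition} from $c_0$ to $c_1$, we have $z_1=z_0+1$ and
\[
  c(z)=c_0+(c_1-c_0)\chi(z-z_0).
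\]
A state or solution is \emph{$K$-bounded} if $K^{-1}\le R,S\le K$. Smooth states
will be defined on all of $\R$, have bounded derivatives, and be $K$-bounded for
some $K$. By the classical theory of diagonal hyperbolic systems \cite{LY},
\eqref{eq:sys} is uniquely solvable from such a state, locally in both
directions of $z$, with the usual domains of dependence. The solution continues
as long as it stays $K$-bounded for some $K$ and bounded in $C^1$.

Define the \emph{mass density} $\mu$ and the vector field $Z$ by
\[
  \frac1\mu=c\Bigl(\frac1R+\frac1S\Bigr),\qquad
  Z=D_+-D_-=\frac1\mu\,\partial_x .
\]
On a free step, put $\xi=\int_{x_0}^x\mu\,dx$ at the initial level, and write
the initial state as $R_0(\xi)$, $S_0(\xi)$. After $z$ has increased by $\tau$,
the solution is
\begin{equation}\label{eq:free}
  R=R_0(\xi+\tau),\quad S=S_0(\xi)\quad\text{at}\quad
  x=x_0+\int_0^{\xi+\tau}\frac c{R_0}+\int_0^{\xi}\frac c{S_0}.
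\end{equation}
Indeed, in these coordinates $D_+=\partial_\tau$ and
$D_-=\partial_\tau-\partial_\xi$. Also $\partial_\xi x=1/\mu$, so $\xi$ measures
mass at every level.

\subsection{Derivative estimates and comparison principle}

The following quantities are invariant under rescaling:
\[
  M_k(z)=\max_{1\le i\le k}\bigl\|Z^i(\log R,\log S)(z,\cdot)\bigr\|_{L^\infty}^{1/i}.
\]
Since $\partial_x=\mu Z$, the $C^k$ norm of a $K$-bounded state is at most
$C(k,K)(1+M_k)^k$.

\begin{lemma}\label{lem:der}
A $K$-bounded solution on a step satisfies $M_k(z)\le C(k,K)M_k(\tilde z)$ for
all $z,\tilde z$ in the step. In particular, a solution continues as long as it
stays $K$-bounded. Moreover,
\begin{equation}\label{eq:ZR}
  D_-(c^{-3/2}ZR)=\phi'c^{-3/2}\Bigl(\frac{(R-S)^2}{RS}ZR-ZS\Bigr),
\end{equation}
and the same holds with $D_+$ in place of $D_-$ and $R,S$ interchanged.
\end{lemma}

\begin{proof}
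By \eqref{eq:sys}, $D_-(c/R)=\phi'c(R+S)/R^2$ and $D_+(c/S)=\phi'c(R+S)/S^2$.
Hence
\[
  [D_\pm,Z]=[D_-,D_+]=\phi'\Bigl(\frac RS+\frac SR\Bigr)Z .
\]
As $Z\phi'=0$, this gives \eqref{eq:ZR}. Next, $D_-\log R=\phi'(1-S/R)$. By
induction, $D_-Z^i\log R$ is $\phi'$ times a polynomial in $Z^l\log R$ and
$Z^l\log S$, $1\le l\le i$. This polynomial is homogeneous of weight $i$ when
$Z^l$ has weight $l$, and its coefficients are smooth functions of $R/S$. Thus
\[
  |D_-Z^i\log R|+|D_+Z^i\log S|\le C|\phi'|M_k^i\qquad(1\le i\le k).
\]
So $M_k$ is constant on a free step. On a transition, integration along
characteristics and a continuity argument show that $M_k$ at most doubles, in
either direction, over intervals whose length depends only on $k$ and $K$.
\end{proof}

\begin{lemma}[Comparison principle]\label{lem:box}
Consider a transition from $c_0$ to $c_1$. Let $A,B$ be vectors which are
spacelike at both speeds and satisfy, at speed $c_0$,
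\begin{equation}\label{eq:adm}
  (c_1-c_0)\bigl(R(B)-R(A)\bigr)\bigl(S(B)-S(A)\bigr)\le0 .
\end{equation}
Suppose that in the initial state $R$ lies between $R(A)$ and $R(B)$, and $S$
lies between $S(A)$ and $S(B)$. Then the solution exists on the whole
transition, and it has the same property at each level $z$, with the bounds
evaluated at speed $c(z)$.
\end{lemma}

\begin{proof}
For a constant vector $F$, put $\rho=(R-R(F))/\sqrt c$ and
$\sigma=(S-S(F))/\sqrt c$. Since $\partial_zR(F)=\phi'(R(F)-S(F))$, and
similarly for $S(F)$, we have
\[
  D_-\rho=-\phi'\sigma,\qquad D_+\sigma=-\phi'\rho .
\]
If $\phi'\ge0$, this linear system preserves the cone $\{\rho\ge0\ge\sigma\}$
and its negative. If $\phi'\le0$, it preserves $\{\rho,\sigma\ge0\}$ and its
negative. This follows by iterating the integral equations. By \eqref{eq:adm},
the initial state lies in one of the two preserved cones for $F=A$ and in the
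other for $F=B$. This proves the bounds, and Lemma \ref{lem:der} then gives
existence.
\end{proof}

\subsection{Backward stability}

The next estimate loses only a power of the length of the step.

\begin{lemma}\label{lem:stab}
Let $H\ge1$, and let $g$ be a $K$-bounded solution with $|R_x|+|S_x|\le2$ on a
step $[z_0,z_1]$ of length at most $H$. Let $f$ be smooth and supported in an
interval of length $H$, and put $\delta=\|f\|_{L^\infty}$. There is $C=C(K)$ such
that, if $CH^2\delta\le1$, the solution $\tilde g$ with
$\tilde g(z_1)=g(z_1)+f$ exists on the step, is $2K$-bounded, and satisfies
$|\tilde g-g|\le CH^2\delta$.
\end{lemma}

\begin{proof}
On a transition, as long as $\tilde g$ is $2K$-bounded, we have
\[
  \tilde D_-(\tilde R-R)=\phi'\{(\tilde R-R)-(\tilde S-S)\}
  +c\,(1/\tilde S-1/S)R_x,
\]
and a similar equation for $\tilde S-S$. Gronwall's inequality gives
$|\tilde g-g|\le C\delta$, which closes the bootstrap.

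On a free step, existence and $2K$-boundedness follow from \eqref{eq:free}. Let
$u,\tilde u$ be the corresponding solutions of the linear wave equation on the
whole plane, normalized so that $\tilde T(z_1,x)=T(z_1,x)$ for $x$ near
$-\infty$. By \eqref{eq:T}, $|\tilde T-T|\le CH\delta$ at level $z_1$. The
Riemann variables of $u$ are functions of $x\pm ct$, and along a level curve
$d(x+cT)/dx=S/p$ and $d(x-cT)/dx=R/p$. Hence $\nabla u$ is Lipschitz on the
plane with constant $C$. On the curve $\tilde u=z_1$ we therefore have
\[
  |\tilde u-u|+|\nabla(\tilde u-u)|\le CH\delta .
\]
Since $\tilde u-u$ solves the linear wave equation, the gradient bound holds
everywhere. The region $z_0\le\tilde u\le z_1$ lies within vertical distance
$CH$ of that curve, so $|\tilde u-u|\le CH^2\delta$ there. As $u_t\ge1/K$, we
get $|\tilde T-T|\le CH^2\delta$ on the step. The Lipschitz bound for $\nabla u$
now gives the claim.
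\end{proof}

\section{Proof of the main theorem}

Throughout this section we fix $b\in(0.9,1)$ and put
\[
  a=b^2,\qquad \kappa=\frac{1-b}{1+b},\qquad A=(1,1).
\]
Constants may depend on $b$. Note that $S(A)=1-c$, so $A$ is spacelike exactly
at the speeds $c<1$.

\subsection{Piecewise constant configurations}

A \emph{configuration} consists of a speed $c$ and a piecewise constant
spacelike state on a compact interval, with finitely many pieces. We call the
pieces \emph{faces}, list them from left to right, and call the points between
them \emph{kinks}. The mass of a face is $\mu$ times its length. A kink is
\emph{pure} if $R$ or $S$ is continuous across it. We allow three \emph{moves}.

\begin{itemize}
\item \emph{Cut.} Restrict to a subinterval.
\item \emph{Wait.} Apply \eqref{eq:free}, with $\tau>0$ less than the total
mass, and keep the domain of determinacy. In the mass coordinate this removes
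mass $\tau$ from the left end of the profile of $R$ and from the right end of the
profile of $S$, and pairs what remains.
\item \emph{Jump.} Change the speed from $c_0$ to $c_1$, keeping $(p,q)$ as a
function of $x$. This is allowed if all faces are spacelike at speed $c_1$ and
the two faces at each kink satisfy \eqref{eq:adm}. Pure kinks always do.
\end{itemize}

We write $X\reach Y$ if finitely many moves take $X$ to a translate of $Y$. For
$\alpha,\theta,L>0$, let $(\alpha,\theta,L)X$ be obtained from $X$ by replacing
$(p,q)$ with $\alpha(p,\theta q)$, dividing the speed by $\theta$, and
multiplying lengths by $L$. This multiplies masses by $\alpha\theta L$ and takes
moves to moves.

For a configuration with two faces $A,B$, to \emph{transmit} to speed $\hat c$
means the following. We jump to $\hat c$, wait for a time $\tau$ less than the
mass of $A$ and at most the mass of $B$, and keep the first two faces. These are
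$A$, with its mass reduced by $\tau$, and a face of mass $\tau$ with $R=R(B)$ and
$S=S(A)$ at speed $\hat c$. If the old speed is $c$, the second face changes as
follows:
\begin{equation}\label{eq:transmit}
\begin{aligned}
  A-e\,(c,1)&\longmapsto A-e\,\frac{c+\hat c}{2\hat c}\,(\hat c,1),\\
  A+e\,(c,-1)&\longmapsto A-e\,\frac{\hat c-c}{2\hat c}\,(\hat c,1).
\end{aligned}
\end{equation}

For $0<d\le1$ and $\ell>0$, let $X(d,\ell)$ be the configuration with speed $a$
and faces $A$ and $A-d(a,1)$, of lengths $1$ and $\ell$. Its kink is pure, and
its second face is spacelike at speed $1$.

\subsection{Stretching a short wave over a long face}

Fix $c_0\in\{a,b\}$ and vectors $F_1,\dots,F_j$ which are spacelike at speed
$1$, such that all kinks of the sequence $A,F_1,\dots,F_j$ are pure at speed
$c_0$. Fix $\beta_0\ge0$ and $\beta_1,\dots,\beta_j>0$. Let $Y_\ell$ be the
configuration with speed $c_0$ and these faces, of lengths
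$1-\beta_0\ell,\beta_1\ell,\dots,\beta_j\ell$. We call $Y_\ell$ a \emph{family
with gain} $r=(p_j+q_j)/2$, where $F_j=(p_j,q_j)$. For example, $X(d,\ell)$ is a
family with gain $1-d(1+a)/2<1$.

\begin{lemma}\label{lem:stretch}
Let $Y_\ell$ be a family with gain $r$. Fix $d\in(0,1]$, and let $\eta/\ell^2$
range over a fixed compact subset of $(0,\infty)$. For all small $\ell$,
\[
  Y_\ell\reach(\alpha,\theta,1-\sqrt\ell\,)X(d,\ell),
\]
where $\alpha,\theta$ are continuous functions of $\eta$ satisfying
\[
  \alpha=r+O(\eta),\qquad \theta=1+(1-1/r)\eta+O(\eta^2).
\]
All speeds used lie within $O(\eta)$ of $[a,1]$.
\end{lemma}

\begin{proof}
\emph{Stretching.} Jump to the speed $1-\eta$. Now $S(A)=\eta$, the mass of $A$
is comparable to $\ell^2$, and the other masses are comparable to $\ell$. Wait
for the total mass of all faces but the last. Afterwards $R$ is identically
equal to $\bar R=p_j+(1-\eta)q_j=2r+O(\eta)$. The first face $A'$ has $S=\eta$
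and the mass that $A$ had. The second face $B'$ has $S=S(F_1)$ and mass
comparable to $\ell$. Cut off the rest.

The formula for $\mu$ gives $\mu(A)/\mu(A')=1+O(\eta)$, so $A'$ has length
$1-O(\ell)$. Moreover $A'=\alpha(1,\theta)$ with
\[
  \alpha=\frac{\bar R+\eta}2,\qquad
  \theta=\frac{\bar R-\eta}{(1-\eta)(\bar R+\eta)},
\]
and these have the stated expansions. Apply the scaling $(1/\alpha,1/\theta,1)$.
Then $A'$ becomes $A$, the speed becomes
\[
  c=1-\eta_1,\qquad \eta_1=2\eta/(\bar R+\eta),
\]
and $B'$ becomes $A+e(c,-1)$ with $e$ comparable to $1$. It remains to reach
$(1,1,1-\sqrt\ell\,)X(d,\ell)$.

\emph{Creating a weak kink.} Transmit to $c_1=1-\eta_1/2$. At this speed $B'$
is still spacelike, with mass comparable to $\ell$. By \eqref{eq:transmit}, the
new face is $A-e_0(c_1,1)$ with $e_0$ positive and comparable to $\ell^2$. Its
density is less than $\mu(A)$, which is comparable to $\ell^2$. So, for any
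fixed $C_1$, we can choose the waiting time so that the new face has length
$C_1\ell$, while $A$ loses length at most $C_1\ell$.

\emph{Amplifying the kink.} From now on we always wait for the whole mass of the
second face. Transmit to speed $a$, which gives a second face $A-e(a,1)$ with
$e$ comparable to $\ell^2$. Then repeatedly transmit to a speed
$\hat b\in(a,b]$ and back to $a$. The first of these two transmissions decreases
$e$, and together they multiply it by $(a+\hat b)^2/(4a\hat b)>1$. Take
$\hat b=b$ except in the last pair, where we choose $\hat b$ so that the final
value of $e$ is exactly $d$. There are $O(\log(1/\ell))$ transmissions. All
values of $e$ are at most $1$, and their sum is bounded by a constant depending
only on $b$.

For $c\in[a,b]$ and $0\le e\le1$, the face $A-e(c,1)$ is a convex combination of
$A$ and $(1-c,0)$. At every speed in $[a,b]$ it therefore has $R,S\ge1-b$ and
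density $\mu(A)\exp(O(e))$. The same density estimate holds at speed $a$ for
$A-e_0(c_1,1)$. So each transmission multiplies the length of the second face by
$\exp(O(e))$, and shortens $A$ by at most a constant times that length. Hence the
length of the second face stays between $C_1\ell/C_2$ and $C_1C_2\ell$, where
$C_2$ depends only on $b$. Take $C_1=C_2$. The length of $A$ stays above
$1-O(\ell\log(1/\ell))$, so all the waits are allowed. A final cut gives the
required lengths.
\end{proof}

\subsection{A cycle which increases the mass}

\begin{lemma}\label{lem:gain}
There are $d_1\in(0,1)$ and a family $Y_\ell$ with gain $r_1>1$ such that
$X(d_1,\ell)\reach Y_\ell$ for all small $\ell$. Only the speeds $a$ and $b$ are
used.
\end{lemma}

\begin{proof}
Label a face $F$ by $(\rho,\sigma)=(R(F)-R(A),S(F)-S(A))$, up to a positive
factor common to all faces. A change of speed from $c$ to $\hat c$ acts on labels
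by
\[
  (\rho,\sigma)\longmapsto(\rho-\hat\kappa\sigma,\ \sigma-\hat\kappa\rho),
  \qquad \hat\kappa=\frac{\hat c-c}{\hat c+c}.
\]
The labels of $X(d_1,\ell)$ are $(0,0)$ and $(-1,0)$. We jump alternately to
$b,a,b,\dots$, so that the $i$-th jump has $\hat\kappa=\kappa_i=(-1)^{i-1}\kappa$.
Put $\gamma_i=-1+(i-1)\kappa^2$. Since $3\kappa^2<1$, there is an odd $n\ge3$
with $\kappa^2<\gamma_n<1$. We make $n$ jumps. For small $d_1$, all faces below
are so close to $A$ that they are spacelike at the speeds $a$ and $b$.

After the first jump, wait for half the mass of the second face. This gives the
labels
\begin{equation}\label{eq:labels}
  (0,0),\quad(-1,0),\quad(\gamma_i,\kappa_i)
\end{equation}
with $i=1$. Suppose that we have \eqref{eq:labels} for some $i<n$. The next jump
is allowed, because the first kink is pure and
$\kappa_{i+1}(\gamma_i+1)\kappa_i\le0$. It produces the labels
\[
  (0,0),\quad(-1,\kappa_{i+1}),\quad(\gamma_{i+1},\ast),
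\]
where the last entry will not matter. If $i+1<n$, wait for the mass of the
second face and keep three faces. This gives \eqref{eq:labels} with $i+1$ in
place of $i$. If $i+1=n$, wait for half that mass and keep four faces. This gives,
at speed $b$,
\[
  (0,0),\quad(-1,0),\quad(-1,\kappa),\quad(\gamma_n,\kappa).
\]
All kinks are now pure. The waiting times, and the lengths of all faces other
than $A$, are fixed multiples of $\ell$.

The change of speed from $b$ to $1$ also has $\hat\kappa=\kappa$. At speed $1$
the last three labels are therefore
\[
  (-1,\kappa),\quad(-1-\kappa^2,2\kappa),\quad
  \bigl(\gamma_n-\kappa^2,\ \kappa(1-\gamma_n)\bigr),
\]
while $R(A)=2$ and $S(A)=0$. All three second entries are positive, so for small
$d_1$ these faces are spacelike at speed $1$. Since $\gamma_n>\kappa^2$, the last
face has $R>2$ at speed $1$. This means $r_1>1$.
\end{proof}

Let $E$ be the configuration with speed $b^3$ and faces $(1,1)$ and $(1,-1)$,
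each of length $1$.

\begin{proposition}\label{prop:cycle}
There are configurations $X,E'$ and numbers $\alpha>1$, $L>0$ with
$\Lambda:=\alpha L>1$ such that
\[
  E\reach X,\qquad X\reach(\alpha,1,L)X,\qquad X\reach E' .
\]
Here $E'$ has speed $b^3$ and a single face, on which $q=0$. All speeds used lie
in $[b^3,1/b]$.
\end{proposition}

\begin{proof}
Choose $d_2>0$ so small that $r_2=1-d_2(1+a)/2$ satisfies $r_1r_2>1$. Put
$L_0=1-\sqrt\ell$. Lemma \ref{lem:gain}, followed by Lemma \ref{lem:stretch} with
$\eta=\ell^2$, gives
\[
  X(d_1,\ell)\reach(\alpha_1,\theta_1,L_0)X(d_2,\ell).
\]
Lemma \ref{lem:stretch} with $\eta=y\ell^2$ gives
\[
  X(d_2,\ell)\reach(\alpha_2,\theta_2,L_0)X(d_1,\ell).
\]
For $y$ in a compact subset of $(0,\infty)$,
\[
  \theta_1\theta_2=1+\{(1-1/r_1)-y(1/r_2-1)\}\ell^2+O(\ell^4).
\]
Since $r_2<1<r_1$, the expression in braces changes sign at a positive value of
$y$. For small $\ell$, the intermediate value theorem gives $y$ near that value
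with $\theta_1\theta_2=1$. Thus
$X(d_1,\ell)\reach(\alpha,1,L)X(d_1,\ell)$ with $\alpha=\alpha_1\alpha_2$ and
$L=L_0^2$. As $\ell\to0$, we have $\alpha L\to r_1r_2>1$.

The kink of $E$ satisfies \eqref{eq:adm} for an increase of speed. Transmitting
$E$ to speed $a$ gives the second face $(1-a,0)=A-(a,1)$. After a cut we have a
dilate of $X(1,\ell)$. Lemma \ref{lem:stretch} takes this to a scaling of
$X(d_1,\ell)$, which we call $X$. The cycle above applies to $X$ by scaling.

Lemma \ref{lem:stretch} also takes $X$ to a scaling of $X(1,\ell)$, whose second
face has $q=0$. Cut to that face and jump to $b^3$ to get $E'$. Every speed used
is $b^3$ or lies within $O(\ell^2)$ of $[a,1]$. Fixing $\ell$ small enough
completes the proof.
\end{proof}

The moves in Proposition \ref{prop:cycle} are now fixed once and for all.

\subsection{Smooth realizations}

Consider a piecewise constant state on $\R$ which is periodic or has finitely
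many kinks. A configuration is regarded as such a state by extending its outer
faces to infinity. We write $hY$ for the state or configuration $Y$ with lengths
multiplied by $h$. A smooth state is a \emph{$w$-realization} of $hY$ if it has
the following two properties.
\begin{itemize}
\item It equals $hY$ at distance greater than $w$ from the kinks.
\item Within distance $w$ of a kink, each of $R$ and $S$ lies between its values
on the two adjacent faces.
\end{itemize}

\begin{lemma}\label{lem:real}
Take a $w$-realization of $hY$ as initial state, where $1\le w\le h/C$.
\begin{enumerate}
\item[(a)] If a jump is allowed for $Y$, the solution exists on the
corresponding transition and is $C$-bounded. Its final state is a
$(w+C)$-realization of $hY$ at the new speed.
\item[(b)] Suppose that $R$ and $S$ each vary by at most $e$ in $Y$, and let $Y'$
be the evolution of $Y$ by \eqref{eq:free} for time $\tau$. After a free step of
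length $h\tau$, the solution is a $(1+Ce)w$-realization of $hY'$.
\end{enumerate}
Here $C$ depends only on an upper bound for $\tau$, on positive upper and lower
bounds for $R,S$ on the faces, and on a lower bound for the lengths of the faces,
before and after the move.
\end{lemma}

\begin{proof}
(a) Characteristics move a distance at most $C$ during the transition, so we can
treat each kink separately. Near a kink we apply Lemma \ref{lem:box}. Away from
the kinks the solution is constant.

(b) Near any given point, we may use \eqref{eq:free} on an interval of length
$O(h)$, which contains $O(1)$ kinks. All densities that occur equal $\bar\mu$ up
to a factor $(1+Ce)^{\pm1}$, for one constant $\bar\mu$. The smooth and the
piecewise constant state differ by $O(e)$ on a set of measure $O(w)$, so their
mass coordinates differ by $O(ew)$.

As functions of $\xi$, their profiles $R_0$ therefore agree except within
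distance $(1+Ce)\bar\mu w$ of the jumps of the piecewise constant profile. There
the smooth profile lies between the two adjacent values. The same holds for
$S_0$. Formula \eqref{eq:free} only translates these profiles. It also shows
that the two maps $\xi\mapsto x$ at the final level differ by $O(ew)$ and have
derivative at most $(1+Ce)/\bar\mu$. This proves (b).
\end{proof}

We next describe how solutions on successive steps are joined. Let $g^j$ be a
solution on a step $[z_{j-1},z_j]$, and let $J_j$ be a compact interval. Draw the
backward $D_+$-characteristic from the left end of $\{z_j\}\times J_j$ and the
backward $D_-$-characteristic from the right end. They bound a curvilinear
trapezoid $\Omega_j$ with bottom $\{z_{j-1}\}\times J_j^-$. We call a sequence
$(g^j,J_j)$ on consecutive steps a \emph{chain} if the speeds match at each $z_j$
and
\begin{equation}\label{eq:chain}
  J_{j+1}^-\subset J_j,\qquad g^{j+1}=g^j\quad\text{on }\{z_j\}\times J_{j+1}^- .
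\end{equation}

Any fixed sequence of moves, dilated by a large $h$, can be followed by a chain.
Given a $w$-realization of a configuration, call its \emph{core} the interval of
the configuration with length $w$ removed at each end. For a jump or a wait, we
apply Lemma \ref{lem:real}. For a cut, no step is needed. In each case we then
increase $w$ by a fixed factor, restrict the state to the new core, and extend it
by constants.

If this factor is large enough and $w/h$ is small, the state is constant near the
ends of the new core, and the result realizes the new configuration. Moreover,
the backward characteristics from the new core end in the old core. Indeed, they
move by $O(1)$ in a transition, and by \eqref{eq:free} they differ by $O(w)$ from
those of the piecewise constant solution in a free step. So the cores can serve
as the intervals $J_j$. Extension by constants does not increase $M_k$.

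\subsection{Construction of one stage}

\begin{proposition}\label{prop:stage}
There are constants $C_0,C_1,C_2,\dots$ with the following property. Let
$N,m\ge1$ be integers and $h\ge\max\{N^2,C_0^m\}$. Then there is a chain of at
most $C_0(N+m)$ steps, with speeds in $[b^3,1/b]$, which begins and ends with
speed $b^3$ and satisfies the following.
\begin{enumerate}
\item[(i)] On $J_1^-$ the initial state is $(1,0)+f$, where $f\in C_0^\infty$ and
$\|f\|_{C^k}\le C_kb^N$ for all $k\ge1$. The set
$J_1^-\cup\operatorname{supp}f$ lies in an interval of length $C_0Nh$.
\item[(ii)] On the last interval $J$, the final state is a constant $(P,0)$, and
$P|J|\ge\Lambda^mh/C_0$.
\item[(iii)] There are numbers $P_j$, the first equal to $1$ and the last to $P$,
with $C_0^{-1}\le P_{j+1}/P_j\le C_0$, such that $g^j$ rescaled by $P_j$ is
$C_0$-bounded and satisfies
\[
  |R_x|+|S_x|\le1,\qquad M_k\le\exp(C_k(N+m))\quad(k\ge1).
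\]
Moreover, $P_j|J_j^-|$ and $z_j-z_{j-1}$ are at most $C_0(N+\Lambda^m)h$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $N,m,h$ or $C_0$, and $C_0$ is chosen
last.

\emph{Parametric resonance.} For $0<e\le1$, let $Q(e)$ be the periodic state at
speed $b^3$ whose faces are alternately $(1,e)$ and $(1,-e)$, each of length $1$.
Across its kinks $R$ and $S$ jump in opposite directions, so a jump to speed
$a=b^2$ is allowed. All faces have the same mass, and we wait for that mass. The
new faces are $(1\pm ae,0)$, with equal masses and lengths $1\mp ae$.

Now $R$ and $S$ jump in the same direction, so a jump back to $b^3$ is allowed.
Since $\mu=p/(2c)$ on these faces, their masses remain equal. We wait for that
mass again. The new faces have $\{R,S\}=\{1+ae,1-ae\}$, so we have reached a
translate of $Q(e/b)$. Hence $N$ such rounds take $Q(b^N)$ to $Q(1)$.

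We start from the state $(1,b^N\psi)$, where $\psi$ is the square wave with
values $\pm1$ and period $2h$, mollified at scale $\sqrt h$. This is a
$\sqrt h$-realization of $hQ(b^N)$, and $|\psi^{(k)}|\le C_kh^{-k/2}$. Lemma
\ref{lem:real} applies in all rounds with the same constant. A round with
amplitude $e$ replaces $w$ by at most $(1+Ce)w+C$. The amplitudes have sum at
most $1/(1-b)$, so throughout
\[
  w\le C(\sqrt h+N)\le C\sqrt h .
\]

In a round with amplitude $e$, Lemma \ref{lem:box} gives
$(R-S)^2/(RS)\le Ce^2$. Also $\int|\phi'|\,dz=\log(1/b)$ over the round. By
\eqref{eq:ZR}, the round multiplies
$c^{-3/2}\max\{\|ZR\|_{L^\infty},\|ZS\|_{L^\infty}\}$ by at most
$b^{-1}\exp(Ce^2)$. This quantity is initially $O(b^N/\sqrt h)$. Therefore
$M_1\le C/\sqrt h$ in all rounds.

At the end we cut to two adjacent faces and obtain a $C\sqrt h$-realization of
$hE$. For the intervals $J_j$ in these $4N$ steps we take the successive
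intervals of dependence of its core. They have length at most $CNh$. Multiplying
$(0,b^N\psi)$ by a cutoff function equal to $1$ on $J_1^-$ gives the function $f$
in (i).

\emph{Increase of the mass.} We now follow the moves of Proposition
\ref{prop:cycle}: first $E\reach X$, then the cycle $m$ times, and finally
$X\reach E'$. After each cycle we measure the solution rescaled by a further
factor $\alpha$. This turns $(\alpha,1,L)X$ into $\Lambda X$. So every move is one
of a fixed finite list, dilated by a factor between $h$ and $\Lambda^mh$.

Each move or rescaling multiplies $w$ and $M_1$ by at most a constant, by Lemmas
\ref{lem:real} and \ref{lem:der}. Thus
\[
  w\le C^m\sqrt h,\qquad M_1\le C^m/\sqrt h
\]
throughout. Since $h\ge C_0^m$ and $C_0$ is large, $w/h$ stays small enough for
Lemma \ref{lem:real}, and $|R_x|+|S_x|\le1$ after rescaling. The final
configuration is $\Lambda^mhE'$ after rescaling, which gives (ii). Lemma
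\ref{lem:der}, applied once for each step, gives the bound for $M_k$. The other
assertions are immediate from the construction.
\end{proof}

\subsection{Approximation argument}

Fix an integer $m_*$ with $\Lambda^{m_*}\ge2^5$, and put
\[
  N_n=2^{n^2},\qquad m_n=m_*n^3,\qquad h_n=2^{n^4},\qquad H_n=2^{2n^4}.
\]
For $n\ge n_0$, with $n_0$ large, Proposition \ref{prop:stage} applies with
$(N,m,h)=(N_n,m_n,h_n)$, and
\begin{equation}\label{eq:param}
  \Lambda^{m_n}h_n>C_0^2N_{n+1}h_{n+1},\qquad
  C_0(N_n+\Lambda^{m_n})h_n\le H_n .
\end{equation}
We call the resulting chain \emph{stage $n$}. Below, the constants $C$ and $C_k$
do not depend on $n$ or $n_0$.

We place the stages one after another in $z$, starting with stage $n_0$ at $z=0$.
For $n>n_0$, we rescale stage $n$ so that its background $(1,0)$ becomes the
final constant state of stage $n-1$. By \eqref{eq:param}, we can translate it so
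that the interval in (i) lies in the interior of the last interval of stage
$n-1$. Let $f_n$ be the function in (i) after this rescaling and translation.

This defines $c(z)$ for all $z\ge0$, because there are infinitely many
transitions of length $1$. Number all steps consecutively, with $z_0=0$, and let
$j_n$ be the last step of stage $n$. Then $j_n\le CN_n$. All norms and lengths on
step $j$ are taken after the rescaling in (iii). Passing from a step to the
preceding one changes supremum norms by a factor at most $C_0$.

The sequence $(g^j,J_j)$ fails to be a chain only at the indices $j=j_{n-1}$,
where $g^{j+1}=g^j+f_n$ on $\{z_j\}\times J_{j+1}^-$. We remove these mismatches
one at a time.

\begin{proposition}\label{prop:limit}
If $n_0$ is large, there is an infinite chain $(g_\infty^j,J_j)_{j\ge1}$ for this
function $c$.
\end{proposition}

\begin{proof}
We construct chains $(g_n^j,J_j)_{j\le j_n}$, $n\ge n_0$, with $g_n^j=g^j$ on the
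steps of stage $n$. The induction hypothesis is that $g_n^j$ is $2C_0$-bounded,
satisfies $|R_x|+|S_x|\le2$, and equals $g^j$ outside $\Omega_j$ and near its
lateral sides. For $n=n_0$ we take stage $n_0$ itself.

Let $n>n_0$. For $j=j_{n-1}$, let $g_n^j$ be the backward solution with
\[
  g_n^j(z_j)=g_{n-1}^j(z_j)+f_n .
\]
For $j=j_{n-1}-1,\dots,1$ in turn, let $g_n^j$ be the backward solution with
\[
  g_n^j(z_j)=g_{n-1}^j(z_j)+(g_n^{j+1}-g_{n-1}^{j+1})(z_j).
\]
The relations \eqref{eq:chain} for $g_{n-1}$, and the definition of $f_n$, give
the same relations for $g_n$. By finite propagation, the perturbation added at
level $z_j$ is supported in the interior of $J_j$, and it stays away from the
lateral sides of $\Omega_j$. In particular, the trapezoids do not change.

Lemma \ref{lem:stab} applies on each step with $H=H_n$. Since
$n^4N_{n-1}/N_n\to0$, it gives
\begin{equation}\label{eq:C0}
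  \|g_n^j-g_{n-1}^j\|_{L^\infty}
  \le Cb^{N_n}(CH_n^2)^{j_{n-1}}
  \le b^{N_n}\exp(Cn^4N_{n-1})\le b^{N_n/2}
\end{equation}
for $j\le j_{n-1}$. The same bound verifies the smallness hypothesis of the lemma
at each step. So the solutions $g_n^j$ exist and are $4C_0$-bounded.

We next bound higher derivatives. For $j<j_{n-1}$, the state $g_n^j(z_j)$ equals
$g_n^{j+1}(z_j)$ on $J_{j+1}^-$. Outside that interval it equals $g^j(z_j)$, or
$g^j(z_j)+f_i$ if $j=j_{i-1}$. For $j=j_{n-1}$ it equals $g^j(z_j)+f_n$
everywhere. Since $g^j(z_j)$ is constant on the support of the function $f_i$ in
question, (i) and (iii) bound $M_k$ for these last states by $\exp(C_kN_{n-1})$.
Applying Lemma \ref{lem:der} at most $j_{n-1}$ times, we obtain
\[
  \sup_z\bigl(\|g_n^j(z)\|_{C^k}+\|g_{n-1}^j(z)\|_{C^k}\bigr)
  \le\exp(C_kN_{n-1})\qquad(j\le j_{n-1}).
\]
We combine this with \eqref{eq:C0} and the interpolation inequality
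$\|v\|_{C^k}\le C_k\|v\|_{L^\infty}^{1/2}\|v\|_{C^{2k}}^{1/2}$ to get
\begin{equation}\label{eq:Ck}
  \sup_z\|(g_n^j-g_{n-1}^j)(z)\|_{C^k}\le b^{N_n/4}\exp(C_kN_{n-1}).
\end{equation}

For each $k$, the right-hand side is summable in $n$. For $k=1$, its sum over
$n>n_0$ tends to zero as $n_0\to\infty$. Together with (iii), this recovers the
induction hypothesis when $n_0$ is large.

By \eqref{eq:Ck} and the equations, $g_n^j$ converges in $C^\infty$ for every
fixed $j$. The limits are spacelike solutions with the same trapezoids, and they
satisfy \eqref{eq:chain}.
\end{proof}

\subsection{Completion of the proof}

Put $c(z)=b^3$ for $z\le0$. Then $c$ is smooth and takes values in $[b^3,1/b]$.
It is constant outside disjoint transitions with the fixed profile $\chi$. Hence
\[
  \|c-1\|_{C^l(\R)}\le C(l,\chi)(1-b)\qquad\text{for every }l,
\]
where $C(l,\chi)$ does not depend on $b$. Taking $b$ close to $1$, we obtain the
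properties of $c$ stated in Theorem \ref{thm:main}.

On each $\Omega_j$, define $T$ from $g_\infty^j$ by \eqref{eq:T}. By
\eqref{eq:chain}, the constants of integration can be chosen so that $T$ is
continuous across each $\{z_j\}\times J_{j+1}^-$. Let $\Omega_j^*$ be the image of
$\Omega_j$ under $(z,x)\mapsto(T,x)$. It has spacelike top and bottom and
characteristic sides, and it carries a smooth solution $u^j$ of \eqref{eq:main}
which equals $z_j$ on the top. The bottom of $\Omega_{j+1}^*$ is part of the top
of $\Omega_j^*$, and $u^{j+1}$ and $u^j$ have the same Cauchy data there.

The union of the sets $\Omega_j^*$ is bounded. Indeed, all its points have
$x\in J_1^-$. Each is joined to the bottom of $\Omega_1^*$ by a characteristic in
the union, along which $dx/dt=c\ge1/2$. So
\[
  \min_{J_1^-}T(0,\cdot)\le t\le\max_{J_1^-}T(0,\cdot)+2|J_1^-| .
\]

We now define the initial data. Extend $g_\infty^1(0,\cdot)$ from $J_1^-$ to a
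smooth spacelike state which equals $(1,0)$ for large $|x|$. The corresponding
curve $\Gamma:t=T(0,x)$ is bounded in $t$, and after a time translation it lies
in $t>0$. Let $v$ solve $v_{tt}=b^6v_{xx}$, with $v=0$ on $\Gamma$ and with this
state as its gradient there. The Riemann variables of $v$ are positive, so
$v_t>0$, and $v\le0$ below $\Gamma$. Thus $v$ solves \eqref{eq:main} below
$\Gamma$.

Let $\Omega_0^*$ be the part of the backward domain of dependence of the bottom
of $\Omega_1^*$ that lies between $t=0$ and $\Gamma$, and put $u^0=v$ there. Let
$(u_0,u_1)$ be $(v,v_t)(0,\cdot)$ multiplied by a function in $C_0^\infty(\R)$
which equals $1$ on the bottom of $\Omega_0^*$.

Suppose that $u\in C^2([0,\infty)\times\R)$ solves
\eqref{eq:main}--\eqref{eq:initial}. On $\Omega_j^*$, the difference $U=u-u^j$
satisfies
\[
  U_{tt}-c(u^j)^2U_{xx}=\bigl(c(u)^2-c(u^j)^2\bigr)u_{xx}=\beta U
\]
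with a continuous coefficient $\beta$. If its Cauchy data vanish on the bottom of
$\Omega_j^*$, the energy estimate for this linear equation gives $U=0$ in
$\Omega_j^*$. By induction, $u=u^j$ on $\Omega_j^*$ for all $j\ge0$. Thus $u$
takes the values $z_j\to\infty$ on a bounded subset of $[0,\infty)\times\R$, which
contradicts its continuity. Theorem \ref{thm:main} follows. \qed

\end{document}
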